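\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{conj}{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{rem}{Remark}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\per}{per}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\PP}{\mathbb P}
\newcommand{\C}{\mathbb C}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title{Diagonal approximation of the form factor for all invariant
unitary ensembles and for noisy quantum maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a Haar distributed $N\times N$ unitary matrix, the diagonal
approximation to the form factor is known to converge to the linear
ramp $\tau=t/N$. We drop the assumption of Haar measure and find
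exactly when this remains true. Let $V$ be any conjugation-invariant
random unitary matrix and let $B$ be its traceless part. We prove that
the diagonal approximation is asymptotic to
$\tau[1+N\langle\det(1+\tau B^*B)^{-1}\rangle]$, and that multiplying
$V$ by an arbitrary unitary matrix cannot increase the leading
deviation from the ramp. For a prescribed spectrum, the ramp appears
if and only if $\kappa=N-|\Tr V|^2/N$ grows faster than $\ln N$. If
orbits are counted with their true periods, the necessary and
sufficient condition for $V$ is $\kappa\to\infty$.
\end{abstract}

\section{Introduction}

Quantum systems with a chaotic classical limit are expected to have
the spectral correlations of large random matrices. This expectation
is usually tested on the form factor, which a trace formula turns into
a double sum over periodic orbits. Berry \cite{Ber85} obtained the
linear growth of the form factor from the pairs of equal orbits, the
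diagonal approximation. Further families of pairs were summed in
\cite{SR01,MHBHA05}.

For a unitary matrix $U$, the diagonal approximation is determined by
the Markov chain with transition probabilities $M_{ij}=|U_{ij}|^2$. It
gives the linear ramp exactly when $\Tr M^t$ is close to $1$ on
average. Tanner \cite{Tan01} observed that a large enough spectral gap
of $M$ guarantees this. For Haar distributed $U$ the gap was studied in
\cite{B01,Zyc03}. Degli Esposti and Knauf \cite{DK04} proved
convergence of the diagonal approximation for this ensemble subject to
a combinatorial conjecture, and Berkolaiko \cite{B06} proved it
unconditionally.

Both proofs rest on the explicit moments of the Haar measure. They
leave open how much randomness is needed, and whether the distribution
of the eigenvalues matters. We answer these questions for matrices
$U=VW$, where $W$ is an arbitrary quantum map and $V$ is an arbitrary
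isotropic noise. Models of this form, with heat kernel noise, were
considered by Nonnenmacher and Zirnbauer \cite{NZ02} in a study of
spectral determinants. We show that the largest possible deviation of
$\av{\Tr M^t}$ from $1$ is asymptotically the weight of the fixed
points of $V$, each repeated $t$ times. This yields necessary and
sufficient conditions, which contain the theorem of \cite{B06} and
allow noise whose strength tends to zero. Our proof does not estimate
the eigenvalues of $M$. It separates the large transition
probabilities from the small ones, and shows that the orbits using at
least one small transition have total weight close to $1$.

Section~\ref{sec:ens} introduces the ensembles, and
Section~\ref{sec:results} recalls the theorem of \cite{B06} and states
our results. In Section~\ref{sec:ds} we derive the main theorem from a
deterministic trace estimate and a lemma about a single row of $U$.
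Section~\ref{sec:inv} treats invariant ensembles, using a second
lemma. Both lemmas are proved in Section~\ref{sec:lemmas}. Examples
and an open problem are given in Section~\ref{sec:disc}.

\section{Isotropic ensembles and their form factor}
\label{sec:ens}

\begin{defn}
A random matrix $V\in\mathrm U(N)$ is \emph{invariant} if $X^*VX$ has
the law of $V$ for every fixed unitary $X$. It is \emph{isotropic} if,
for every $i$ and every fixed unitary $X$ with $Xe_i=e_i$, the $i$th
rows of $V$ and $VX$ have the same law.
\end{defn}

An invariant matrix has Haar distributed eigenvectors and a completely
arbitrary spectrum, random or not. The Circular Unitary Ensemble (CUE),
that is the Haar measure on $\mathrm U(N)$, is one example. Isotropy
means that, given $V_{ii}$, the rest of the $i$th row is uniformly
distributed on a sphere. It imposes nothing on the joint law of
different rows. Invariant matrices are isotropic. So is the Circular
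Orthogonal Ensemble, whose law is preserved by $V\mapsto X^TVX$.

Let $U$ be a random unitary matrix, $t$ a positive integer and
$\tau=t/N$. The form factor and its diagonal approximation are
\begin{equation}\label{eq:K}
 K_N(t)=\frac1N\av{|\Tr U^t|^2},\qquad
 K_{1,N}(t)=\tau\av{\Tr M^t},\qquad M_{ij}=|U_{ij}|^2 .
\end{equation}
For the CUE one has $K_N(t)=\min(\tau,1)$.

The trace $\Tr M^t$ is the sum over orbits
$\mathbf i=(i_1,\dots,i_t)$ of the weights
$M_{i_1i_2}\cdots M_{i_ti_1}$. The factor $t$ in $K_{1,N}$ counts the
cyclic shifts of an orbit as if they were all distinct. The number of
distinct shifts is in fact the least period $\per(\mathbf i)$. The
exact sum over pairs of equal orbits, introduced in
\cite[Section~5]{DK04}, is therefore
\begin{equation}\label{eq:Kper}
 K^{\per}_N(t)=\frac1N\sum_{\mathbf i}\per(\mathbf i)
 \av{M_{i_1i_2}\cdots M_{i_ti_1}} .
\end{equation}
We say that $K_{1,N}$ or $K_N^{\per}$ \emph{gives the ramp} if its
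difference from $\tau$ tends to zero as $N\to\infty$, uniformly in
$\tau\in[\epsilon,\epsilon^{-1}]$, for every $\epsilon>0$.

Throughout, $N$ is large and $C,c$ are positive constants that may
change from line to line. Where $\tau$ is restricted to
$[\epsilon,\epsilon^{-1}]$, they and the constants implied by $O(\cdot)$
may depend on $\epsilon$.

\section{Averages of diagonal entries and the main results}
\label{sec:results}

Our starting point is the following result.

\begin{theorem}[Berkolaiko \cite{B06}]\label{thm:B}
For the CUE, $K_{1,N}$ gives the ramp. In particular
$K_N-K_{1,N}\to0$ uniformly in $\tau\in[\epsilon,1]$.
\end{theorem}

For an isotropic $V$ put
\begin{equation}
 p_i=|V_{ii}|^2,\qquad \rho_i=1-p_i,\qquad
 \Lambda=\sum_{i=1}^N\av{p_i^t}.
\end{equation}
Our main result says that $\Lambda$ measures the error of the diagonal
approximation for the worst map $W$, and that the worst map is the
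identity.

\begin{theorem}\label{thm:main}
There are absolute constants $c>0$ and $N_0$ such that the following
holds for all $N\ge N_0$, all $t\ge\ln N$ and every isotropic $V$.
\begin{enumerate}
\item[(i)] If $U=VW$ with any fixed unitary $W$, then
\[
 \av{\,|\Tr M^t-1|\,}\le\Lambda+N^{-c}(1+\Lambda).
\]
\item[(ii)] If $U=V$, then
\[
 \Big\langle\,\Big|\Tr M^t-1-\sum_i p_i^t\Big|\,\Big\rangle
 \le N^{-c}(1+\Lambda).
\]
\end{enumerate}
Consequently
$\sup_W|K_{1,N}(t)/\tau-1|=\Lambda+O\big(N^{-c}(1+\Lambda)\big)$.
\end{theorem}

For the CUE and $t\geq 2$ we have
$\Lambda\le N\av{p_1^2}=2/(N+1)$, so Theorem~\ref{thm:B} follows.

For invariant ensembles $\Lambda$ can be expressed through the
spectrum. Put
\begin{equation}
 B=V-\frac{\Tr V}{N},\qquad
 \kappa=\Tr B^*B=N-\frac{|\Tr V|^2}{N},\qquad
 D(\tau)=\av{\frac1{\det(1+\tau B^*B)}} .
\end{equation}
The noise strength $\kappa$ lies in $[0,N]$ and is close to $N$ for the
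CUE.

\begin{theorem}\label{thm:inv}
Uniformly over all invariant $V$ and
$\tau\in[\epsilon,\epsilon^{-1}]$, the matrix $U=V$ satisfies
\begin{equation}\label{eq:formula}
 K_{1,N}(t)=\tau\,\big[1+ND(\tau)\big]\big(1+O(N^{-c})\big).
\end{equation}
For a sequence of invariant ensembles the following are equivalent:
\begin{enumerate}
\item[(a)] $K_{1,N}$ gives the ramp for $U=V$;
\item[(b)] $K_{1,N}$ gives the ramp for $U=VW$, uniformly in
$W\in\mathrm U(N)$;
\item[(c)] $N\av{e^{-x\kappa}}\to0$ for every $x>0$.
\end{enumerate}
If the spectrum of $V$ is not random, (c) is equivalent to
$\kappa/\ln N\to\infty$.
\end{theorem}

The exact diagonal sum has a lower threshold.

\begin{theorem}\label{thm:per}
For a sequence of invariant ensembles $U=V$, the sum $K_N^{\per}$ gives
the ramp if and only if $\kappa\to\infty$ in probability.
\end{theorem}

Under these conditions the diagonal sums converge to the full form
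factor precisely where the latter converges to $\tau$. The following
family of ensembles extends the second assertion of
Theorem~\ref{thm:B}, which is the case $\phi(\theta)=\theta$.

\begin{cor}\label{cor:phi}
Let $\phi$ be smooth, with $\phi'>0$ and
$\phi(\theta+2\pi)=\phi(\theta)+2\pi$. Let $U$ be obtained from a CUE
matrix by replacing each eigenvalue $e^{i\theta}$ by
$e^{i\phi(\theta)}$. Then, uniformly in
$\tau\in[\epsilon,\epsilon^{-1}]$,
\[
 K_{1,N}(t)-K_N(t)=\frac1{2\pi}\int_0^{2\pi}
 \max\big(\tau\phi'(\theta)-1,\,0\big)\,d\theta+o(1),
\]
and the same holds for $K_N^{\per}$. Thus the diagonal approximation is
asymptotically exact if and only if $\tau\le1/\max\phi'$.
\end{cor}

\section{Doubly stochastic matrices and the proof of
Theorem~\ref{thm:main}}
\label{sec:ds}

We begin with an arbitrary deterministic doubly stochastic matrix $M$.
Let $\one$ be the vector of ones and $J=\one\one^T/N$.

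\begin{defn}
Row $i$ of $M$ is \emph{$\eta$-spread} if $M_{ij}\ge\eta/N$ for at
least $3N/4$ values of $j$. We write $\delta$ for the fraction of rows
that are not $\eta$-spread.
\end{defn}

Fix $0<\eta\le1$ and $h\ge\eta$, and split $M$ as
\begin{equation}
 M=P+R,\qquad R_{ij}=\min(M_{ij},h/N).
\end{equation}
Both parts have nonnegative entries. Define
\begin{equation}
 d(n)=\frac1N\sum_{i,j}\big|(M^n-J)_{ij}\big|,\qquad
 s(n)=\frac1N\one^TP^n\one .
\end{equation}
The first estimate is a variant of Doeblin's coupling argument (see
\cite{LP17}) that allows exceptional rows.

\begin{prop}\label{prop:mix}
For all $n\ge0$,
\[
 d(n)\le8\delta+2e^{-\eta n/4},\qquad s(n)\le2\delta+e^{-\eta n/4}.
\]
\end{prop}

\begin{proof}
The case $n=0$ is trivial. Run two copies $X_k,Y_k$ of the chain $M$
from independent uniform starting points. At each step use a maximal
coupling of rows $X_k$ and $Y_k$, so that the copies stay together
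after meeting. Since $M$ is doubly stochastic, $X_k$ is uniform, and
$Y_k$ is uniform even conditionally on $X_0$. Hence
$d(n)\le2\PP(X_n\ne Y_n)$.

Two spread rows have at least $N/2$ columns in which both entries are
at least $\eta/N$. From such a pair of states the copies meet in one
step with probability at least $\eta/2$. Let $G_n$ count the times
$k<n$ at which both rows are spread. Then
$1_{\{X_n\ne Y_n\}}e^{\eta G_n/2}$ is a supermartingale, so
\[
 \PP(X_n\ne Y_n,\ G_n\ge n/2)\le e^{-\eta n/4}.
\]
The mean of $n-G_n$ is at most $2\delta n$, so
$\PP(G_n<n/2)\le4\delta$. This proves the first bound.

For the second, mark each step $i\to j$ of $X$ with probability
$R_{ij}/M_{ij}$. Then $s(n)$ is the probability that none of the first
$n$ steps is marked. A step from a spread row is marked with
probability at least $3\eta/4\geq\eta/2$. Repeat the argument with one
chain in place of two.
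\end{proof}

\begin{prop}\label{prop:trace}
For all $t\ge1$, with $q_i=\sum_jP_{ij}$,
\begin{gather}
 \big|\Tr M^t-1-\Tr P^t\big|\le8(1+ht)\big(\delta+e^{-\eta t/8}\big),
 \label{eq:trace}\\
 0\le\Tr P^t\le\sum_iq_i^t .\label{eq:amgm}
\end{gather}
\end{prop}

\begin{proof}
Use the identity $M^t-P^t=\sum_{a+b=t-1}P^aRM^b$ and write
$M^b=J+(M^b-J)$. Since $R\one=\one-P\one$, the terms containing $J$
telescope:
\[
 \sum_{a=0}^{t-1}\Tr(P^aRJ)=\sum_{a=0}^{t-1}\big(s(a)-s(a+1)\big)=1-s(t).
\]
For the other terms, $R_{ij}\le h/N$ gives
\[
 \big|\Tr\big(R(M^b-J)P^a\big)\big|
 \le\frac hN\sum_{i,k}\big|(M^b-J)_{ik}\big|\,(P^a\one)_k
 \le h\min\big(d(b),2s(a)\big).
\]
Here the first option uses $(P^a\one)_k\le1$, and the second uses
$\sum_i|(M^b-J)_{ik}|\le2$. One of $a,b$ is at least $(t-1)/2$. By
Proposition~\ref{prop:mix}, both the minimum and $s(t)$ are at most
$8\delta+2e^{-\eta(t-1)/8}$. This proves \eqref{eq:trace}.

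Next write $P_{ij}=q_iT_{ij}$ with $T$ stochastic. Apply
$q_{i_1}\cdots q_{i_t}\le t^{-1}\sum_kq_{i_k}^t$ to each orbit and use
cyclic symmetry. The result is
$\Tr P^t\le\sum_iq_i^t(T^t)_{ii}\le\sum_iq_i^t$.
\end{proof}

The quantities $\delta$ and $\sum_iq_i^t$ are sums of functions of
single rows. To average them we need only the following lemma, which is
proved in Section~\ref{sec:lemmas}.

\begin{lem}\label{lem:row}
Let $u\in\C^N$ be a unit vector, let $|\alpha|^2+\rho=1$ with
$\rho\ge0$, and let $y=\alpha u+\sqrt\rho\,\xi$, where $\xi$ is uniform
on the unit sphere of $u^\perp$. Put
$F_h=\sum_j\min(|y_j|^2,h/N)$. The following hold with absolute
constants.
\begin{enumerate}
\item[(a)] If $0<\eta\le\rho/200$, then with probability at least
$1-Ce^{-cN}$ we have $|y_j|^2\ge\eta/N$ for at least $3N/4$ values of
$j$.
\item[(b)] If $h\ge\rho\ln^2N$, then with probability at least
$1-C\exp(-cN^{1/3})$ we have $F_h\ge(1-N^{-1/3})\rho$.
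\end{enumerate}
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Given $V_{ii}$, the $i$th row of $U=VW$ has the law of $y$ in
Lemma~\ref{lem:row}, with $\alpha=V_{ii}$, $\rho=\rho_i$ and $u$ the
$i$th row of $W$.

Let $0<\eta\le10^{-3}$. If $\rho_i<200\eta$, then $\rho_i<1/5$ and
$p_i^t\ge e^{-5t\rho_i/4}\ge e^{-250\eta t}$. Markov's inequality and
Lemma~\ref{lem:row}(a) therefore give
\begin{equation}\label{eq:delta}
 N\av\delta\le e^{250\eta t}\Lambda+CNe^{-cN}.
\end{equation}
Now choose
\[
 \eta=\frac{\ln N}{1000\,t},\qquad h=\frac{\ln^4N}{t}.
\]
From \eqref{eq:trace} and \eqref{eq:delta},
\begin{equation}\label{eq:step1}
 \av{\,|\Tr M^t-1-\Tr P^t|\,}
 \le8(1+\ln^4N)\big(N^{-3/4}\Lambda+2N^{-1/8000}\big).
\end{equation}

We next bound $q_i=1-F_h$. We claim that, given $V_{ii}$,
\begin{equation}\label{eq:q}
 q_i^t\le(1+N^{-1/4})\,p_i^t+N^{-2}
\end{equation}
outside an event of probability at most $N^{-2}$.

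If $\rho_i>t^{-1}\ln^2N$, apply Lemma~\ref{lem:row}(a) with
$\eta'=\ln^2N/(200t)\le h$. It gives $F_h\ge3\eta'/4$, and so
$q_i^t\le e^{-3\eta't/4}\le N^{-2}$.

If $\rho_i\le t^{-1}\ln^2N$, Lemma~\ref{lem:row}(b) applies and gives
$q_i\le p_i+N^{-1/3}\rho_i$. For $p_i\ge e^{-3}$ this implies
\[
 q_i^t\le p_i^t\exp\big(e^3N^{-1/3}\ln^2N\big)\le(1+N^{-1/4})\,p_i^t .
\]
For $p_i<e^{-3}$ it implies $q_i\le e^{-2}$, and $q_i^t\le N^{-2}$
because $t\ge\ln N$. This proves \eqref{eq:q}.

Since $q_i\le1$ always, \eqref{eq:amgm} and \eqref{eq:q} give
\begin{equation}\label{eq:step2}
 \av{\Tr P^t}\le(1+N^{-1/4})\Lambda+2/N .
\end{equation}
Together with \eqref{eq:step1}, this proves (i) for any $c<1/8000$.

Now let $U=V$, so that $P_{ii}=\max(p_i-h/N,0)$. If $p_i\ge e^{-3}$,
Bernoulli's inequality gives
$P_{ii}^t\ge(1-e^3ht/N)p_i^t\ge(1-N^{-1/2})p_i^t$. Otherwise
$p_i^t\le N^{-3}$. As $\Tr P^t\ge\sum_iP_{ii}^t$, the variable
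\[
 Z=\Tr P^t-(1-N^{-1/2})\sum_ip_i^t+N^{-2}
\]
is nonnegative. By \eqref{eq:step2}, $\av Z\le2N^{-1/4}\Lambda+3/N$.
Hence
\[
 \Big\langle\,\Big|\Tr P^t-\sum_ip_i^t\Big|\,\Big\rangle
 \le3N^{-1/4}\Lambda+4/N ,
\]
and (ii) follows from \eqref{eq:step1}.
\end{proof}

\begin{rem}
We have not optimized $c$, and for very small $\Lambda$ the same
estimates give more. If $\delta=0$, the coupling started at $X_0=i$
shows that $|(M^t)_{ii}-1/N|\le e^{-\eta t/2}$. Since
$\PP(\delta>0)\le N\av\delta$ and $|\Tr M^t-1|\le N$, inequality
\eqref{eq:delta} yields, for every $0<\eta\le10^{-3}$,
\[
 \av{\,|\Tr M^t-1|\,}\le Ne^{-\eta t/2}+Ne^{250\eta t}\Lambda+CN^2e^{-cN}.
\]
For the CUE, $\Lambda=N\binom{N+t-1}{t}^{-1}\le N2^{-n}$ with
$n=\min(t,N-1)$. The choice $\eta=n/(1000t)$ gives the bound
$CN^2e^{-cn}$. In the range of Theorem~\ref{thm:B} this is smaller than
the error $O(N^{-1})$ obtained in \cite{B06}.
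\end{rem}

\section{Invariant ensembles and the proofs of Theorems~\ref{thm:inv}
and~\ref{thm:per}}
\label{sec:inv}

For invariant $V$ all the $p_i$ have the same law, so
$\Lambda=N\av{p_1^t}$. The next lemma is proved in
Section~\ref{sec:lemmas}.

\begin{lem}\label{lem:det}
Uniformly over all invariant $V$ and
$\tau\in[\epsilon,\epsilon^{-1}]$,
\[
 \av{p_1^t}=\big(1+O(N^{-1/3})\big)D(\tau)+O(N^{-2}).
\]
\end{lem}

The eigenvalues of $B^*B$ lie in $[0,4]$ and sum to $\kappa$. By
concavity of the logarithm,
\begin{equation}\label{eq:Dbounds}
 \av{e^{-\tau\kappa}}\le D(\tau)\le\av{(1+4\tau)^{-\kappa/4}} .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:inv}]
Formula \eqref{eq:formula} follows from Theorem~\ref{thm:main}(ii) and
Lemma~\ref{lem:det}. If (a) holds, take $t=\lfloor xN\rfloor$. Then
$N\av{e^{-x\kappa}}\le ND(\tau)\to0$ by \eqref{eq:Dbounds} and
\eqref{eq:formula}, which is (c). If (c) holds, use it with
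$x=\frac14\ln(1+4\epsilon)$. By \eqref{eq:Dbounds} and
Lemma~\ref{lem:det}, $\Lambda\to0$ uniformly in
$\tau\in[\epsilon,\epsilon^{-1}]$, and Theorem~\ref{thm:main}(i) gives
(b). Finally, (b) contains (a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:per}]
The constant orbits have period $1$, so $K_N^{\per}\ge\av{p_1^t}$.
Suppose that $K_N^{\per}$ gives the ramp. By Lemma~\ref{lem:det} and
\eqref{eq:Dbounds},
$\limsup_N\PP(\kappa\le L)\le\tau e^{\tau L}$ for all $L,\tau>0$.
Letting $\tau\to0$ shows that $\kappa\to\infty$ in probability.

Conversely, let $\kappa\to\infty$ in probability and
$\tau\in[\epsilon,\epsilon^{-1}]$. The same two estimates give
$\av{p_1^t}\to0$ uniformly. In particular $\av{p_1^N}\to0$, so
$N\rho_1\to\infty$ in probability.

Let $Q_t=\Tr M^t-\sum_ip_i^t$ be the total weight of the nonconstant
orbits, and let $Y$ be the weight of those among them whose period is
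less than $t$. Then
\[
 \tau\av{Q_t-Y}\le K_N^{\per}(t)-\av{p_1^t}\le\tau\av{Q_t}.
\]
It remains to show that $\av{Q_t}\to1$ and $\av Y\to0$.
Theorem~\ref{thm:main} does not suffice here, since $\Lambda$ may be
almost as large as $N$.

Give $\{1,\dots,N\}$ the uniform probability measure, with norms
$\|\cdot\|_r$ and inner product $(\cdot,\cdot)$. Define
\[
 f_i(j)=NM_{ij}/\rho_i,\qquad g_i(j)=NM_{ji}/\rho_i\qquad(j\ne i),
\]
and $f_i(i)=g_i(i)=0$. If $\rho_i=0$, set $f_i=g_i=1$. These functions
have mean $1$. Decompose a nonconstant orbit starting at $i$ according
to its first departure from $i$ and its last arrival at $i$. If it
waits at $i$ for a total of $\ell$ steps before the former and after
the latter, the waiting time can be divided in $\ell+1$ ways. Thus
\begin{equation}\label{eq:Q}
 Q_t=\frac1N\sum_i\sum_{\ell=0}^{t-2}\omega_i(\ell)\,
 \big(f_i,M^{t-2-\ell}g_i\big),\qquad
 \omega_i(\ell)=(\ell+1)p_i^\ell\rho_i^2 .
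\end{equation}
Summing the geometric series gives
\[
 \sum_{\ell<n}\omega_i(\ell)=1-\theta_i,\qquad
 \theta_i=p_i^n(1+n\rho_i)\le(1+n\rho_i)e^{-n\rho_i}.
\]

By invariance, given $\rho_i>0$, each of $f_i/N$ and $g_i/N$ is uniform
on the simplex with $N-1$ coordinates. Hence
\[
 \av{\|f_i\|_4^4\,\big|\,\rho_i}=\av{\|g_i\|_4^4\,\big|\,\rho_i}
 =\frac{24N^2}{(N+1)(N+2)}\le24 .
\]
The variables $\Gamma_i=\|f_i\|_4\|g_i\|_4\ge1$ therefore satisfy
$\av{\Gamma_i^2}\le24$. Moreover $0\le(f_i,M^bg_i)\le\Gamma_i$, so
$Q_k\le\Gamma:=N^{-1}\sum_i\Gamma_i$ for every $k$.

The operator $M^b-J$ has norm at most $d(b)$ from $L^\infty$ to $L^1$,
and at most $1$ on $L^2$. By the Riesz--Thorin theorem its norm from
$L^4$ to $L^{4/3}$ is at most $d(b)^{1/2}$. Thus
$|(f_i,M^bg_i)-1|\le\Gamma_id(b)^{1/2}$. Take $n=\lfloor t/2\rfloor$,
and use this bound in \eqref{eq:Q} for $\ell<n$. Since $d$ is
nonincreasing,
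\[
 |Q_t-1|\le\frac1N\sum_i\Gamma_i\big(d(n-1)^{1/2}+2\theta_i\big),
\]
and so
\[
 \av{\,|Q_t-1|\,}\le5\av{d(n-1)}^{1/2}+10\av{\theta_1^2}^{1/2}.
\]
The last term tends to zero because $N\rho_1\to\infty$ in probability.
For the first term take $\eta=L/N$ with $L$ fixed. By
Lemma~\ref{lem:row}(a),
$\av\delta\le\PP(N\rho_1<200L)+Ce^{-cN}\to0$.
Proposition~\ref{prop:mix} then gives
$\av{d(n-1)}\le2e^{-L\epsilon/8}+o(1)$. As $L$ is arbitrary,
$\av{Q_t}\to1$ uniformly.

Finally let $M_*=\max_{i\ne j}M_{ij}$. A nonconstant orbit makes at
least two jumps, so its weight is at most $M_*^2$. Each orbit counted
in $Y$ repeats a nonconstant orbit $r\ge2$ times. Hence
\[
 Y\le\sum_{r\ge2,\ r|t}M_*^{2(r-1)}Q_{t/r}
 \le\Gamma\sum_{r\ge2}M_*^{2(r-1)} .
\]
Also $Y\le Q_t\le\Gamma$. Treating the cases $M_*^2\le1/2$ and
$M_*^2>1/2$ separately, we get $Y\le2M_*^2\Gamma$. Since
$\av{M_*^4}\le N^{-3}\sum_i\av{\|f_i\|_4^4}\le24/N^2$, the
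Cauchy--Schwarz inequality gives $\av Y\le48/N$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:phi}]
Let $\theta_j$ be the CUE eigenangles, and let $f$ be a smooth periodic
function with Fourier coefficients $\hat f_k$. The CUE form factor and
rotation invariance give
\begin{equation}\label{eq:var}
 \Big\langle\Big|\sum_jf(\theta_j)-N\hat f_0\Big|^2\Big\rangle
 =\sum_k\min(|k|,N)\,|\hat f_k|^2 .
\end{equation}
For $f=e^{i\phi}$ we have $|\hat f_0|<1$, and the right side is bounded
in $N$. By Chebyshev's inequality, $\kappa\ge cN$ outside an event of
probability $O(N^{-2})$. Theorems~\ref{thm:inv} and~\ref{thm:per} show
that both diagonal sums give the ramp.

Now take $f=e^{it\phi}$. Integration by parts gives
$\hat f_0=O(1/t)$. The probability measure
$\nu_t=\sum_k|\hat f_k|^2\delta_{k/t}$ has characteristic function
\[
 \frac1{2\pi}\int_0^{2\pi}f(\theta+x/t)\overline{f(\theta)}\,d\theta
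 \longrightarrow\frac1{2\pi}\int_0^{2\pi}e^{ix\phi'(\theta)}\,d\theta
 \qquad(t\to\infty).
\]
So $\nu_t$ converges weakly to the law of $\phi'$ at a uniform angle.
By \eqref{eq:var},
\[
 K_N(t)=\int\min(\tau|x|,1)\,d\nu_t(x)+O(N^{-1})
 =\frac1{2\pi}\int_0^{2\pi}\min(\tau\phi',1)\,d\theta+o(1).
\]
The convergence is uniform in $\tau$ because the test functions are
uniformly bounded and Lipschitz. Subtract this from
$\tau=\frac1{2\pi}\int_0^{2\pi}\tau\phi'\,d\theta$.
\end{proof}

\section{Proofs of Lemmas~\ref{lem:row} and~\ref{lem:det}}
\label{sec:lemmas}

\begin{proof}[Proof of Lemma~\ref{lem:row}]
We may assume $\rho>0$. L\'evy's inequality \cite{Led01} states that a
$1$-Lipschitz function on the unit sphere of $\C^{N-1}$ deviates from
its median by more than $x$ with probability at most $Ce^{-cNx^2}$. If
the function is nonnegative, its root mean square is then within
$CN^{-1/2}$ of its median.

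The function $\sqrt{F_h}$ is the Euclidean norm of the vector with
entries $\min(|y_j|,\sqrt{h/N})$. It is therefore $\sqrt\rho$-Lipschitz
in $\xi$, and after adjusting the constants we have
\begin{equation}\label{eq:levy}
 \PP\big(\sqrt{F_h}\le\av{F_h}^{1/2}-x\sqrt\rho\,\big)\le Ce^{-cNx^2}
 \qquad(x>0).
\end{equation}

The coordinate $\xi_j$ has the law of $\sigma_j\zeta$, where
$\sigma_j^2=1-|u_j|^2$ and $\zeta$ is one coordinate of a uniform unit
vector in $\C^{N-1}$. The variable $\zeta$ is rotation invariant and
has planar density at most $(N-2)/\pi$. It satisfies
$\av{|\zeta|^2}=1/(N-1)$ and $\PP(|\zeta|^2>x)=(1-x)^{N-2}$ for
$0\le x\le1$. Note also that $\sum_j\sigma_j^2=N-1$.

(a) It suffices to take $\eta=\rho/200$. Put $h=2\eta$. For all $j$ but
at most one, $\sigma_j^2\ge1/2$. For such $j$, the event
$|y_j|^2<h/N$ confines $\zeta$ to a disc of area at most $\pi/(50N)$,
so it has probability at most $1/50$. Hence $\av{F_h}\ge0.97h$. If more
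than $N/4$ of the numbers $|y_j|^2$ are below $\eta/N$, then
$F_h\le0.875h$. Since $\sqrt h=\sqrt\rho/10$, the claim follows from
\eqref{eq:levy} with $x=0.004$.

(b) If $X$ has the same law as $-X$, then for all $a\in\C$ and $H>0$,
\begin{equation}\label{eq:sym}
 \av{\min(|a+X|^2,H)}\ge\av{|X|^2\,1_{\{|X|^2\le H/9\}}} .
\end{equation}
To see this, restrict the left side to the event $|X|^2\le H/9$. If
$|a|\le\frac23\sqrt H$, the minimum equals $|a+X|^2$ there, and the
cross term averages to zero. If $|a|>\frac23\sqrt H$, then
$|a+X|\ge|X|$ there.

Apply \eqref{eq:sym} with $a=\alpha u_j$,
$X=\sqrt\rho\,\sigma_j\zeta$ and $H=h/N$. The event $|X|^2>H/9$ forces
$|\zeta|^2>\ln^2N/(9N)$, which has probability at most $N^{-2}$.
Therefore
\[
 \av{F_h}\ge\rho\sum_j\sigma_j^2\Big(\frac1{N-1}-\frac1{N^2}\Big)
 \ge\rho\Big(1-\frac1N\Big).
\]
Now use \eqref{eq:levy} with $x=\frac13N^{-1/3}$.
\end{proof}

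\begin{proof}[Proof of Lemma~\ref{lem:det}]
Condition on the eigenvalues $\lambda_1,\dots,\lambda_N$ of $V$. All
estimates below are uniform in them. We use the standard representation
of a diagonal entry (see \cite{DGHPZ11})
\[
 V_{11}=\frac1S\sum_kE_k\lambda_k,\qquad S=\sum_kE_k ,
\]
where the $E_k$ are independent standard exponential variables. The sum
$S$ has the Gamma law of shape $N$ and is independent of $V_{11}$.

For $z\in\C$ we have
$\sum_kE_k|\lambda_k-z|^2=S(\rho_1+|z-V_{11}|^2)$, and hence
\[
 \int_\C\exp\Big(-\tau\sum_kE_k|\lambda_k-z|^2\Big)d^2z
 =\frac{\pi}{\tau S}\,e^{-\tau S\rho_1}.
\]
Average both sides, and shift $z$ by $N^{-1}\Tr V$. Writing $\beta_k$
for the eigenvalues of $B$, we obtain the exact identity
\begin{equation}\label{eq:I}
 I:=\av{(1+\tau\rho_1)^{-(N-1)}}
 =\frac{\tau(N-1)}{\pi}\int_\C e^{-\Phi(z)}\,d^2z,
\end{equation}
where
\[
 \Phi(z)=\sum_k\ln\big(1+\tau|\beta_k-z|^2\big).
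\]

If $\rho_1\le N^{-1}\ln^2N$, both $(1-\rho_1)^t$ and
$(1+\tau\rho_1)^{-(N-1)}$ equal
$e^{-t\rho_1}(1+O(N^{-1}\ln^4N))$. Otherwise both are at most
$e^{-c\ln^2N}$. Thus
\[
 \av{p_1^t}=\big(1+O(N^{-1/2})\big)I+O(N^{-2}).
\]
Since $e^{-\Phi(0)}=\det(1+\tau B^*B)^{-1}$, it remains to prove
\begin{equation}\label{eq:laplace}
 I=\big(1+O(N^{-1/3})\big)e^{-\Phi(0)}+O(N^{-2}).
\end{equation}

We have $|\beta_k|\le2$ and $\sum_k\beta_k=0$, so that
$\sum_k|\beta_k-z|^2=\kappa+N|z|^2$. For $|z|\ge4$ we have
$|\beta_k-z|\ge|z|/2$, and this region contributes at most
$4(1+4\tau)^{-(N-1)}$ to \eqref{eq:I}. For $|z|\le4$ we have
$\Phi(z)\ge c(\kappa+N|z|^2)$. Consequently the region
$|z|>N^{-1/2}\ln N$ always contributes $O(N^{-2})$. If
$\kappa>\ln^2N$, both $I$ and $e^{-\Phi(0)}$ are $O(N^{-2})$, and
\eqref{eq:laplace} holds.

Now let $\kappa\le\ln^2N$ and $|z|\le N^{-1/2}\ln N$. Write
$\ln(1+\tau x)=\tau x-\psi(x)$, where $0\le\psi'(x)\le\tau^2x$ for
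$x\geq0$. Then
\begin{align*}
 \big|\Phi(z)-\Phi(0)-\tau N|z|^2\big|
 &\le\sum_k\big|\psi(|\beta_k-z|^2)-\psi(|\beta_k|^2)\big|\\
 &\le2\tau^2|z|\sum_k(|\beta_k|+|z|)^3
 \le C|z|\big(\kappa+N|z|^3\big).
\end{align*}
The right side is $O(N^{-1/2}\ln^3N)$. Evaluating the Gaussian integral
in \eqref{eq:I} gives \eqref{eq:laplace}. Averaging over the
eigenvalues completes the proof.
\end{proof}

\section{Discussion}
\label{sec:disc}

The proof in \cite{B06} computes $\av{\Tr(M^TM)^3}$ from Haar moments
involving up to three rows of $U$. Ours uses the law of one row at a
time, which is why it applies to all spectra and all maps $W$. It also
locates the point where the conclusion fails. Two families of examples
follow by evaluating the determinant in \eqref{eq:formula}.

Let $V=e^{i\varepsilon H}$, where $H$ is a Haar conjugate of a
Hermitian matrix of bounded norm with $\Tr H=0$ and $\Tr H^2=N$. For
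$\varepsilon^2=O(N^{-1}\ln N)$,
\[
 K_{1,N}(t)\sim\tau\big(1+Ne^{-t\varepsilon^2}\big).
\]
Thus, at a given $\tau$, noise with $t\varepsilon^2-\ln N\to\infty$
produces the ramp for every quantum map, and this condition cannot be
weakened.

Let instead $V=1-2\Pi$, where $\Pi$ is a uniformly random orthogonal
projection of rank $r=O(\ln N)$. Then
\[
 K_{1,N}(t)\sim\tau\big(1+N(1+4\tau)^{-r}\big).
\]
Here $\kappa\sim4r$, but the factor $(1+4\tau)^{-r}$ can exceed
$e^{-\tau\kappa}$ by a power of $N$. The threshold at a given $\tau$
therefore depends on more than $\kappa$. The excess over the ramp comes
from repeated orbits of period one, whose importance for star graphs
was noticed by Kottos and Smilansky (see \cite{KS99,Tan01}). This also
explains the lower threshold in Theorem~\ref{thm:per}, since
$K_{1,N}$ counts each such orbit $t$ times.

Our theorems concern the diagonal sums, and convergence to the full
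form factor does require information on the eigenvalues. An invariant
matrix with independent uniform eigenangles has $K_N=1$, although both
diagonal sums give the ramp. Corollary~\ref{cor:phi} describes ensembles
for which the approximation is exact on a shorter interval than for the
CUE. One of them is the Poisson kernel ensemble
$(U_0+a)(1+\bar aU_0)^{-1}$ of scattering theory \cite{MPS85}, with
$U_0$ from the CUE and $|a|<1$. There the interval is precisely
$\tau\le(1-|a|)/(1+|a|)$.

Theorem~\ref{thm:main} gives the exact asymptotics for the worst map
and an upper bound for the others. Replacing $M$ by its mean suggests
the following refinement, which we have not proved.

\begin{conj}
Let $U=e^{i\varepsilon H}W$ with $H$ and $\varepsilon$ as above, and
let $(M_W)_{ij}=|W_{ij}|^2$. Then, uniformly in $W$ and
$\tau\in[\epsilon,\epsilon^{-1}]$,
\[
 \av{\Tr M^t}=1+e^{-t\varepsilon^2}\big(\Tr M_W^t-1\big)
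 +o\big(1+Ne^{-t\varepsilon^2}\big).
\]
\end{conj}

\end{document}
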